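\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\supp}{supp}

\title{The rainbow Tur\'an problem for complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a rainbow version of Tur\'an's theorem. Let $r \ge 4$, and suppose that each of
$\binom{r}{2}$ graphs on a common set of $n$ vertices has more than
$(1-\frac{1}{r-1})\frac{n^2}{2}$ edges. Then one can form a copy of $K_r$ by taking one edge from
each graph. The constant is best possible. This solves a problem of Aharoni, DeVos, Gonz\'alez
Hermosillo de la Maza, Montejano and \v{S}\'amal, who settled the case $r=3$, where the answer is
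larger than the Tur\'an bound.

The proof adapts the vertex deletion method that Keevash, Lenz and Mubayi developed for spectral
extremal problems. It also gives rainbow versions of the Motzkin--Straus theorem and of the Tur\'an
bound for the $\alpha$-spectral radius.
\end{abstract}

\section{Introduction}

Let $F$ be a graph with $h$ edges, and let $G_1,\dots,G_h$ be graphs on a common set of $n$ vertices.
We think of the indices as colours, so a pair of vertices may carry several colours. A \emph{rainbow}
$F$ is a copy of $F$ whose edges can be listed as $e_1,\dots,e_h$ with $e_i \in E(G_i)$. The rainbow
Tur\'an problem asks how large $\min_i e(G_i)$ can be when there is no rainbow $F$. If $F=K_r$ and
all the $G_i$ coincide, then by Tur\'an's theorem \cite{T} the answer is $e(T_{r-1,n})$, where
$T_{r-1,n}$ is the balanced complete $(r-1)$-partite graph on $n$ vertices.

Write $\delta_r$ for the infimum of those $\delta$ such that $\min_i e(G_i) > \delta n^2$ always
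forces a rainbow $K_r$. Mantel's theorem suggests that $\delta_3=1/4$. However, Aharoni, DeVos,
Gonz\'alez Hermosillo de la Maza, Montejano and \v{S}\'amal \cite{ADGMS} proved that
$\delta_3=(26-2\sqrt{7})/81 \approx 0.2557$, and they posed the problem of finding $\delta_r$ for
every $r$. Since then, Falgas-Ravry, Markstr\"om and R\"aty \cite{FMR} have described all triples of
densities that force a rainbow triangle, and there are results for short paths \cite{AGPR,BG} and
for trees \cite{IKLS}. As far as we know, no value of $\delta_r$ with $r \ge 4$ has been determined.

More is known about the sum of the $e(G_i)$. Keevash, Saks, Sudakov and Verstra\"ete \cite{KSSV}
showed that if $k \ge (r^2-1)/2$ and $n$ is large, then $k$ graphs that contain no $K_r$ with
distinctly coloured edges have at most $k\, e(T_{r-1,n})$ edges in total; see \cite{CKLLS} for
extensions to colour-critical graphs. The spare colours are essential here. With exactly
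$h=\binom{r}{2}$ colours the sum is maximised by one empty graph and $h-1$ complete graphs, so one
obtains only $2\delta_r \le 1-1/h$, whereas the Tur\'an graph gives $2\delta_r \ge 1-1/(r-1)$. We
will show that the lower bound is the truth for all $r \ge 4$.

\subsection{Definitions}

It is convenient to put weights on the vertices, following Motzkin and Straus \cite{MS}.

\begin{definition}
Let $G$ be a graph on a finite set $V$. For $x \in \mathbb{R}^V$ let
\[ \tau_G(x) = 2\sum_{uv \in E(G)} x_u x_v . \]
A \emph{weighting} is a non-negative vector $x \in \mathbb{R}^V$ whose coordinates sum to $1$.
\end{definition}

The Motzkin--Straus theorem says that if $\tau_G(x)>1-1/s$ for some weighting $x$ then $G$ contains
$K_{s+1}$. The maximum of $\tau_G$ on the unit sphere of the $\alpha$-norm is the $\alpha$-spectral
radius of Keevash, Lenz and Mubayi \cite{KLM}. We extend it to several graphs as follows.

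\begin{definition}
For $\alpha \ge 1$, the \emph{common $\alpha$-spectral radius} of $G_1,\dots,G_h$ is
\[ \lambda_\alpha(G_1,\dots,G_h) = \max_{x \ge 0,\ \|x\|_\alpha=1}\ \min_i \tau_{G_i}(x). \]
\end{definition}

\subsection{Results}

Our main result is a rainbow Motzkin--Straus theorem. The density condition is needed only on
average over every $s$ colours.

\begin{thm} \label{thm:main}
Let $s \ge 3$ and $h=\binom{s+1}{2}$, and let $G_1,\dots,G_h$ be graphs on $V$. Suppose there is a
weighting $x$ such that
\[ \sum_{i \in I} \tau_{G_i}(x) > s-1 \quad \text{for every } I \subseteq [h] \text{ with } |I|=s. \]
Then there is a rainbow $K_{s+1}$.
\end{thm}

The uniform weighting gives the solution to the problem from \cite{ADGMS}.

\begin{cor} \label{cor:edges}
Let $r \ge 4$ and $h=\binom{r}{2}$, and let $G_1,\dots,G_h$ be graphs on a common set of $n$
vertices. If $e(G_i) > (1-\frac{1}{r-1})\frac{n^2}{2}$ for all $i$, then there is a rainbow $K_r$.
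Consequently,
\[ \delta_r = \frac{r-2}{2(r-1)} \quad \text{for all } r \ge 4. \]
If $r \le 8$, or if $r-1$ divides $n$, then it suffices that $e(G_i)>e(T_{r-1,n})$ for all $i$.
\end{cor}

There is also an $\alpha$-spectral form.

\begin{cor} \label{cor:spectral}
Let $r \ge 4$, $h=\binom{r}{2}$ and $\alpha \ge 1$. If $G_1,\dots,G_h$ are graphs on a common set of
$n$ vertices with no rainbow $K_r$, then
\[ \lambda_\alpha(G_1,\dots,G_h) \le \Big(1-\frac{1}{r-1}\Big) n^{2-2/\alpha}. \]
This is sharp when $r-1$ divides $n$.
\end{cor}

Our starting point is the key idea of \cite[Section 2.2]{KLM}. To bound a parameter that is defined
as a maximum, one deletes vertices and renormalises, using an optimal vector for one structure as a
test vector for its neighbour in the process. When no further deletion helps, a minimum degree
condition holds. In our problem the different colours call for different vertices to be deleted,
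and deleting by total degree may lead to a set on which some colour has disappeared. We therefore
run the argument on a norm of the vector of missing-edge densities, written as a maximum over
weights on the colours.

The resulting degree condition lets us grow a clique greedily. As in \cite{KSSV}, colours are then
assigned by Hall's theorem. The greedy steps enforce Hall's condition for large sets of colours, but
not for small ones. For these we use the fact that the norm is still small after the deletions. This
lets us choose the first few vertices so that disjoint pairs among them seldom miss the same colour.

\section{Cores}

This section contains the proof of Theorem \ref{thm:main}. The first subsection reduces it to
finding a short sequence of vertices, which we call a core. The second provides two counting lemmas.
The remaining three subsections find a core for $s \le 5$, for $s \in \{6,7\}$ and for $s \ge 8$.

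\subsection{Preliminaries}

Throughout this section $s$, $h$ and $G_1,\dots,G_h$ are as in Theorem \ref{thm:main}. We write
$y_+=\max\{y,0\}$, and $\|\cdot\|$ is the Euclidean norm. For $c \in \mathbb{R}^h$ and
$D \subseteq [h]$ we put $c(D)=\sum_{i \in D}c_i$, and $1_D$ is the indicator vector of $D$.

For a pair $e=uv$ of vertices, possibly equal, let
\[ M(e) = \{ i \in [h] : e \notin E(G_i) \}. \]
Thus $M(vv)=[h]$. We say that $e$ \emph{misses} $D$ if $D \subseteq M(e)$. We regard a weighting $x$
as a probability distribution on $V$. Under $\Prob_x$ and $\E_x$ all random vertices are drawn
independently from $x$, and $e$ denotes a random pair. For example,
$\Prob_x(i \in M(e))=1-\tau_{G_i}(x)$.

Here is the deletion argument. Since we have weights, it is enough to delete a small part of a
vertex.

\begin{lemma} \label{lem:delete}
Let $\mathcal{C}$ be a non-empty compact set of non-negative symmetric functions on $V \times V$, and
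let $\Phi(x)=\max_{m \in \mathcal{C}} \E_x\, m(e)$. Suppose $\Phi(x^0)<1$ for some weighting $x^0$.
Then there is a weighting $x$ with $\supp x \subseteq \supp x^0$ and $\Phi(x)<1$, such that for
every $v \in \supp x$ some $m_v \in \mathcal{C}$ satisfies
\[ \sum_{z \in V} x_z\, m_v(vz) < 1. \]
\end{lemma}

\begin{proof}
Let $x$ minimise $\Phi$ among weightings supported in $\supp x^0$. Given $v \in \supp x$ and
$0<\epsilon<x_v$, form a weighting $x'$ by subtracting $\epsilon$ from $x_v$ and dividing all
coordinates by $1-\epsilon$. Let $m \in \mathcal{C}$ attain $\Phi(x')$. Then
\[ (1-\epsilon)^2\Phi(x) \le (1-\epsilon)^2\Phi(x')
 = \E_x\, m(e) - 2\epsilon \sum_z x_z m(vz) + \epsilon^2 m(vv). \]
Since $\E_x\, m(e) \le \Phi(x)$, we get $\sum_z x_z m(vz) \le \Phi(x)+\epsilon\, m(vv)/2$. As
$\mathcal{C}$ is bounded, this is less than $1$ when $\epsilon$ is small.
\end{proof}

For each $s$ we will choose a number $0<\gamma \le 1/2$ with
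\begin{equation} \label{eq:gamma}
 h\gamma + \frac{1}{4\gamma} \le s .
\end{equation}
Let $W=\{c \in [\gamma,1]^h : c([h])=s\}$. Every $c \in W$ satisfies
\[ c(D) \ge w(|D|), \quad \text{where } w(d)=\max\{\gamma d,\ s-h+d\}. \]
For $c \in W$, the expectation of $c(M(e))$ is at most the sum of the $s$ largest probabilities
$\Prob(i \in M(e))$. For the weighting given in Theorem \ref{thm:main} this sum is less than $1$. So
Lemma \ref{lem:delete} applies to the functions $e \mapsto c(M(e))$ with $c \in W$.

From now on $x$ denotes the weighting that the lemma provides, and $S=\supp x$. Increasing
coordinates if necessary to reach a member of $W$, we see that
\begin{equation} \label{eq:norm}
 \E_x\, c(M(e)) < 1 \quad \text{for all } c \in [\gamma,1]^h \text{ with } c([h]) \le s .
\end{equation}
In addition, for each $v \in S$ there is $c^v \in W$ with
\begin{equation} \label{eq:degree}
 \sum_{z \in S} x_z\, c^v(M(vz)) < 1 .
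\end{equation}

Let $K=(v_1,\dots,v_j)$ be a $j$-tuple of vertices, with repetitions allowed. Its \emph{pairs} are
indexed by the $\binom{j}{2}$ pairs of positions, and the words `disjoint' and `adjacent' always
refer to positions. Let $t_K(D)$ be the number of pairs of $K$ that miss $D$. Note that $t_K(D)$
cannot increase when $D$ is enlarged.

\begin{definition}
For $j \le s+1$ and $1 \le d \le h$ let
\[ T_j(d) = \sum_{\ell=j}^{s} \min\Big\{ \ell,\ \Big\lceil \frac{\ell}{w(d)} \Big\rceil -1 \Big\}
 \quad \text{and} \quad \sigma_j(d) = h-d-T_j(d). \]
A \emph{core} is a $j$-tuple $K$ of vertices of $S$ with $t_K(D) \le \sigma_j(|D|)$ for all non-empty
$D \subseteq [h]$.
\end{definition}

\begin{lemma} \label{lem:extend}
If there is a core then there is a rainbow $K_{s+1}$.
\end{lemma}

\begin{proof}
We extend the core one vertex at a time. Given $v_1,\dots,v_\ell \in S$ with $\ell \le s$, summing
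\eqref{eq:degree} gives $v_{\ell+1} \in S$ with
$\sum_{i \le \ell} c^{v_i}(M(v_iv_{\ell+1}))<\ell$. If $k$ of the $\ell$ new pairs miss $D$, then
$k\,w(|D|)<\ell$. So in total we add at most $T_j(|D|)$ pairs that miss $D$.

Hence, for every non-empty $D$, at most $h-|D|$ of the $h$ pairs of the final $(s+1)$-tuple miss $D$,
and at least $|D|$ of them carry a colour from $D$. By Hall's theorem there is a bijection giving
each pair a colour that it carries. In particular the vertices are distinct.
\end{proof}

Next we convert \eqref{eq:norm} into the form needed for counting. Each pair is charged partly
through a linear term and partly through a Euclidean norm.

\begin{lemma} \label{lem:budget}
For $0 \le d \le h$ let $A_d \ge 0$ and $0 \le f_d \le 1$. Suppose that for each $d$ either
$A_d \le \gamma d(1-f_d^2)$, or $f_d=0$ and $A_d \le w(d)$. Put $\phi(e)=f_{|M(e)|}1_{M(e)}$. Then
\[ \E_x A_{|M(e)|} + \|\E_x \phi(e)\| < 1 . \]
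\end{lemma}

\begin{proof}
Take a unit vector $u \ge 0$ with $\langle u,\E_x\phi(e) \rangle=\|\E_x\phi(e)\|$. By
\eqref{eq:gamma} there is $c \in W$ with $c_i \ge \min\{1,\gamma+u_i^2/(4\gamma)\}$ for all $i$. For
$0 \le f \le 1$ we have $\gamma(1-f^2)+fu_i \le \gamma+u_i^2/(4\gamma)$ by completing the square, and
also $\gamma(1-f^2)+fu_i \le (1-f^2)/2+f \le 1$. So $c_i \ge \gamma(1-f^2)+fu_i$. Under either
alternative, it follows that $c(D) \ge A_d+f_d\,u(D)$ whenever $|D|=d$. Now apply \eqref{eq:norm}.
\end{proof}

\subsection{Counting lemmas}

Let $\phi$ assign a non-negative vector in $\mathbb{R}^h$ to each pair of vertices. For a $j$-tuple
$K$ with $j \ge 4$, let $Y(K)$ be the average of $\langle \phi(e),\phi(e') \rangle$ over the
$3\binom{j}{4}$ choices of two disjoint pairs $e,e'$ of $K$. The point of this definition is that
disjoint pairs of a random tuple are independent.

\begin{lemma} \label{lem:count}
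Let $j \ge 4$, $P=\binom{j}{2}$ and $b=\lfloor P/2 \rfloor$. Declare some pairs of vertices to be
\emph{heavy}. Let $\phi(e)=0$ for heavy $e$ and $\phi(e)=1_{M(e)}$ otherwise. Suppose that a
weighting $y$ satisfies
\[ (2j-5)\,\Prob_y(e \text{ is heavy}) + \|\E_y\phi(e)\| < 1. \]
Then there is a $j$-tuple $K$ in $\supp y$ with no heavy pair, such that for all $D \subseteq [h]$:
\begin{enumerate}[(i)]
\item $t_K(D) \le P-\min\{|D|,b\}$;
\item if $j \ge 5$ and $|D| \ge j(j-2)(j-3)/4$, then $t_K(D) \le j-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta=\Prob_y(e \text{ is heavy})$. Call a tuple \emph{light} if it has no heavy pair, and let
$p_\ell$ be the probability that a random $\ell$-tuple is light. Thus $p_0=p_1=1$ and $p_2=1-\eta$.
We first recall the argument of Moon and Moser \cite{MM} that
\begin{equation} \label{eq:mm}
 p_{\ell+1} \ge (1-\ell\eta)\,p_\ell > 0 \quad \text{for } 0 \le \ell \le j-1 .
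\end{equation}
For $\ell \ge 2$, let $N$ count the light $\ell$-subtuples of a random $(\ell+1)$-tuple. Either this
tuple is light and $N=\ell+1$, or $N \le 2$. Together with the Cauchy--Schwarz inequality this gives
\[ (\ell+1)\ell\, p_\ell^2/p_{\ell-1} \le \E_y N(N-1) \le (\ell+1)p_\ell+(\ell^2-1)p_{\ell+1}. \]
This says that $(1-p_{\ell+1}/p_\ell)/\ell \le (1-p_\ell/p_{\ell-1})/(\ell-1)$, so \eqref{eq:mm}
follows by induction.

Multiply the last four inequalities in \eqref{eq:mm}, grouping $\ell=j-4$ with $\ell=j-1$ and
$\ell=j-3$ with $\ell=j-2$. We obtain
\[ p_j \ge p_{j-4}\big(1-(2j-5)\eta\big)^2 > p_{j-4}\|\E_y\phi(e)\|^2
 \ge \E_y\big[ Y(K)\, 1_{K \text{ is light}} \big]. \]
For the last step, given two disjoint pairs we keep only the condition that the other $j-4$ positions
form a light tuple. So some light $K$ in $\supp y$ has $Y(K)<1$.

Suppose that (i) fails, and let $k=P-t_K(D)$. Then $k+1 \le |D|$ and $k+1 \le P/2$, so
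\[ Y(K) \ge |D|\Big(1-\frac{2k}{P}\Big) \ge (k+1)\Big(1-\frac{2k}{P}\Big)
 = 1+\frac{k(P-2k-2)}{P} \ge 1, \]
a contradiction.

For (ii), we claim that a graph with $j \ge 5$ vertices and $j$ edges has at least $(j-1)/2$ pairs of
disjoint edges. This is clear if each edge is disjoint from another. Otherwise some edge meets all
the others. Say there are $p$ further edges at one end and $q \le p$ at the other. Then $p+q=j-1$,
$q \ge 1$ and $p \ge 2$, and there are at least $q(p-1) \ge j-3$ pairs of disjoint edges. This proves
the claim. So $t_K(D) \ge j$ would give $Y(K) \ge |D|(j-1)/\big(6\binom{j}{4}\big) \ge 1$.
\end{proof}

For small $s$ we cannot afford to exclude all pairs with few colours, so we give them fractional
penalties. Let $a$ assign a number in $[0,1]$ to each pair of vertices. Each position $i$ of a
$4$-tuple $K$ splits its six pairs into two \emph{sides}: the triangle avoiding $i$ and the star at
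$i$. Let $p_i$ be the sum of $a$ over the triangle and $q_i$ the sum over the star, and put
\[ \kappa(K) = \frac14 \sum_{i=1}^4 (1-p_i)_+ (1-q_i). \]
Call $K$ \emph{exceptional} if $a=2/3$ on two disjoint pairs and $a=0$ on the other four.

\begin{lemma} \label{lem:four}
If $3\,\E_x a(e)+\|\E_x\phi(e)\|<1$, then some non-exceptional $4$-tuple $K$ in $S$ has
$\kappa(K)>Y(K)$.
\end{lemma}

\begin{proof}
We delete vertices again. Apply Lemma \ref{lem:delete} to the functions
$3a+\langle u,\phi \rangle$ with $u \ge 0$ and $\|u\| \le 1$, and let $y$ be the resulting
weighting. Put $\eta=\E_y a(e)$ and $\bar{a}(v)=\sum_z y_z a(vz)$. Then
$1-3\eta>\|\E_y\phi(e)\|$, and $\bar{a}(v)<1/3$ for all $v \in \supp y$. For a random tuple
$K=(v_1,\dots,v_4)$, we average over $v_4$ and use symmetry to get
\begin{align*}
\E_y\kappa(K) &= \E_y\big[ (1-p_4)_+ (1-3\bar{a}(v_1)) \big]
 \ge \E_y\big[ (1-p_4)(1-3\bar{a}(v_1)) \big] \\
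&= \E_y\big[ (1-\eta-2\bar{a}(v_1))(1-3\bar{a}(v_1)) \big]
 = (1-3\eta)^2 + 6\operatorname{Var}\bar{a}(v_1) \\
&> \|\E_y\phi(e)\|^2 = \E_y Y(K).
\end{align*}

To avoid exceptional tuples we add a square, in the manner of flag algebra proofs \cite{R}. If
$a(uv)=0$, let $g_{uv}(z)=1$ when $(a(uz),a(vz))=(2/3,0)$ and $g_{uv}(z)=-1$ when
$(a(uz),a(vz))=(0,2/3)$. In all other cases let $g_{uv}(z)=0$. Define
\[ R(K) = \frac{1}{36} \sum g_{uv}(z)\,g_{uv}(z'), \]
where $uv$ runs over the six pairs of $K$ and $zz'$ is the complementary pair. Given $u$ and $v$, the
expectation of a summand is a square, so $\E_y R(K) \ge 0$. Thus some $K$ in $\supp y$ has
$\kappa(K)+R(K)>Y(K) \ge 0$. It is not exceptional, since exceptional tuples have $\kappa=1/9$ and
$R=-1/9$.

It remains to show that $R(K) \le 0$. If some summand is positive, then after relabelling
$a(v_1v_2)=a(v_1v_3)=2/3$ and $a=0$ on the star at position $4$. With $\beta=a(v_2v_3)$ we have
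\[ 4\kappa(K) = -\tfrac13(1-\beta)+\tfrac23\big(\tfrac13-\beta\big) = -\tfrac19(1+3\beta). \]
There are three positive summands if $\beta=2/3$, and one otherwise. In both cases
$\kappa(K)+R(K) \le 0$, a contradiction.
\end{proof}

Say that position $i$ is \emph{blocked} if $p_i \ge 1$ or $q_i \ge 1$. A blocked position contributes
at most $0$ to $\kappa$. Note that two disjoint pairs always lie on opposite sides, while two
adjacent pairs lie on the same side for exactly two positions.

\begin{lemma} \label{lem:kappa}
Let $K$ be a $4$-tuple, and let $a(K)$ be the sum of $a$ over its pairs.
\begin{enumerate}[(i)]
\item $\kappa(K) \le (1-a(K)/2)_+^2$, and $\kappa(K) \le (1-a(e))(1-a(e'))$ for disjoint pairs $e,e'$.
\item $\kappa(K) \le 0$ if $K$ has a pair with $a=1$, or three pairs with $a \ge 1/2$, or two
adjacent pairs with $a \ge 2/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both bounds in (i) hold for each term of $\kappa$, the first because $p_i+q_i=a(K)$. In the first two
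cases of (ii) every position is blocked. In the third, say $a(v_1v_2),a(v_1v_3) \ge 2/3$. Then
position $4$ is blocked, and the term of position $1$ is at most $-(1-p_1)_+/3$. The term of position
$2$ is at most
\[ \big(\tfrac13-a(v_3v_4)\big)_+ \big(\tfrac13-a(v_2v_3)-a(v_2v_4)\big)_+
 \le \tfrac14\big(\tfrac23-p_1\big)_+^2 \le \tfrac16(1-p_1)_+ , \]
and the same bound holds for position $3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for $3 \le s \le 5$}

By Lemma \ref{lem:extend} it is enough to find a core. Here we find one with $j=4$. The following
table specifies $\gamma$, divides the sizes $0 \le d \le h$ into five classes, and assigns numbers
$a$ and $f$ to each class.
\[ \renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|ccccc}
 & \text{class} & 0 & 1 & 2 & 3 & 4 \\ \hline
s=3 & d & 0,1,2 & 3 & 4 & 5 & 6 \\
\gamma=7/18 & a & 0 & 1/3 & 1/2 & 2/3 & 1 \\
 & f & 1 & 1/3 & 3/16 & 0 & 0 \\ \hline
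s=4 & d & 0,1,2 & 3,4,5 & 6,7 & 8 & 9,10 \\
\gamma=8/25 & a & 0 & 1/6 & 1/2 & 2/3 & 1 \\
 & f & 1 & 2/3 & 2/5 & 2/5 & 0 \\ \hline
s=5 & d & 0,1,2 & 3,\dots,10 & 11 & 12 & 13,14,15 \\
\gamma=4/15 & a & 0 & 0 & 1/2 & 1 & 1 \\
 & f & 1 & 1 & 1/2 & 0 & 0
\end{array} \]
A pair $e$ takes its class, and the values $a(e)$ and $f(e)$, from $d=|M(e)|$. Let
$\phi(e)=f(e)1_{M(e)}$. In each case \eqref{eq:gamma} holds. Also $3a \le \gamma d(1-f^2)$ whenever
$f>0$, and $3a \le w(d)$ whenever $f=0$. (The closest case with $0<f<1$ is $s=3$, $d=4$, where
$\gamma d(1-f^2)=1729/1152>3/2$.) By Lemmas \ref{lem:budget} and \ref{lem:four} there is a
non-exceptional $4$-tuple $K$ in $S$ with
\begin{equation} \label{eq:kY}
 \kappa(K)>Y(K) \ge 0 .
\end{equation}

We will show that $K$ is a core. For $s=3$ we have $T_4=0$. The values $T_4(1),\dots,T_4(h)$ are
\[ 4,4,4,3,2,2,1,1,1,0 \quad (s=4), \qquad 9,9,9,7,5,5,4,3,3,2,2,2,2,1,0 \quad (s=5). \]
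So in all three cases $\sigma_4(d)=6-d$ for $d \le 3$, and $\sigma_4(d)$ is at least $3,2,1,0$ on
classes $1,2,3,4$ respectively. By Lemma \ref{lem:kappa}(ii), $K$ has no pair with $a=1$ and at most
two pairs with $a \ge 1/2$. This gives the required bound on $t_K(D)$ when $|D|$ is in class $2$ or
$4$, and also in class $3$ if $s=5$.

Suppose that $s \le 4$, that $|D|$ is in class $3$, and that two pairs miss $D$. They have $a=2/3$,
so they are disjoint by Lemma \ref{lem:kappa}(ii). If $s=4$ then
$\kappa(K) \le \frac19<\frac83(\frac25)^2 \le Y(K)$. If $s=3$ then a third pair has $a \ge 1/3$, as
$K$ is not exceptional, and so every position is blocked. Both contradict \eqref{eq:kY}.

Since $t_K$ is monotone, it remains to prove that $t_K(D) \le 6-d$ when $1 \le d=|D| \le 3$. Suppose
not. Then at least $4-d$ of the three perfect matchings of $K$ are \emph{bad}, meaning that both
their pairs miss $D$. We have
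\begin{equation} \label{eq:bad}
 Y(K) \ge \frac{d}{3} \sum_{\{e,e'\} \text{ bad}} f(e)f(e') .
\end{equation}

\medskip \noindent \emph{Case 1: $s=5$.} Here $f=1-a$, so each product in \eqref{eq:bad} is at least
$\kappa(K)$ by Lemma \ref{lem:kappa}(i). As $d(4-d) \ge 3$, this contradicts \eqref{eq:kY}.

\medskip \noindent \emph{Case 2: $s=4$, or $s=3$ and $K$ has no pair of class $3$.} Let $a_1$ be the
value of $a$ on class $1$. For pairs $e,e'$ of $K$, write $\theta=(a(e)+a(e'))/2$. We claim that
\begin{align}
f(e)f(e') &\ge \max\big\{ (1-3\theta)_+^2,\ \tfrac34(1-2\theta)_+^2 \big\}, \label{eq:ff1} \\
f(e)f(e') &\ge (1-a_1-\theta)_+^2 \quad \text{if neither pair has class } 0. \label{eq:ff2}
\end{align}
The next table compares $f(e)f(e')$ with the largest applicable right side.
\[ \renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|cccccc}
 & \text{classes} & 0,0 & 0,1 & 0,2 & 1,1 & 1,2 & 2,2 \\ \hline
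s=3 & \text{left} & 1 & 1/3 & 3/16 & 1/9 & 1/16 & 9/256 \\
 & \text{right} & 1 & 1/3 & 3/16 & 1/9 & 1/16 & 1/36 \\ \hline
s=4 & \text{left} & 1 & 2/3 & 2/5 & 4/9 & 4/15 & 4/25 \\
 & \text{right} & 1 & 9/16 & 3/16 & 4/9 & 1/4 & 1/9
\end{array} \]
For $s=4$, class $3$ has the same $f$ as class $2$ and a larger $a$, so the claim follows.

If $d \le 2$, take $k=4-d$ bad matchings, with values $\theta_1,\dots,\theta_k$. By Lemma
\ref{lem:kappa}(i), convexity, \eqref{eq:ff1} and \eqref{eq:bad},
\[ \kappa(K) \le \Big(1-\sum_{i=1}^k \theta_i\Big)_+^2
 \le \frac1k \sum_{i=1}^k (1-k\theta_i)_+^2 \le Y(K). \]
If $d=3$, take one bad matching. Two further pairs miss $D$, and each has $a \ge a_1$. So
$\kappa(K) \le (1-a_1-\theta)_+^2 \le Y(K)$ by \eqref{eq:ff2}. Again \eqref{eq:kY} is contradicted.

\medskip \noindent \emph{Case 3: $s=3$ and some pair $e_0$ of $K$ has $a(e_0)=2/3$.} Any position
that puts $e_0$ on the same side as another pair with $a>0$ is blocked. If $d=3$ then at least three
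other pairs have $a \ge 1/3$. For each position, either one of them is on the side of $e_0$, or all
three are on the other side. So every position is blocked, which is impossible.

Thus $d \le 2$. At least $3-d$ of the two matchings avoiding $e_0$ are bad, so by \eqref{eq:bad} one
of them, say $\{e,e'\}$, satisfies $Y(K) \ge \frac23 f(e)f(e')$. Assume $a(e) \ge a(e')$. If $a(e)=0$
then $Y(K) \ge 2/3$, whereas $\kappa(K) \le 1/3$. Otherwise $a(e) \in \{1/3,1/2\}$ by Lemma
\ref{lem:kappa}(ii). Two positions put $e_0$ on the side of $e$, and these are blocked. The other two
put $e_0$ on the side of $e'$, so $a(e')=0$. Then
\[ \kappa(K) \le \tfrac24 \cdot \tfrac13 \cdot \tfrac23 = \tfrac19
 < \tfrac23 \cdot \tfrac{3}{16} \le Y(K). \]
This final contradiction shows that $K$ is a core. \qed

\subsection{Proof of Theorem \ref{thm:main} for $s=6$ and $s=7$}

Here we find a core with $j=5$. Let
\[ (\gamma,\rho,d_0)=(9/40,\ 1/4,\ 16) \text{ if } s=6, \qquad
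   (\gamma,\rho,d_0)=(1/5,\ 1/2,\ 22) \text{ if } s=7. \]
In both cases \eqref{eq:gamma} holds, and
\begin{equation} \label{eq:par}
 \gamma=\frac{3\rho}{20}+\frac{1-\rho}{4}, \quad h\gamma+1+\frac{2\rho}{3} \le s, \quad
 \gamma d_0 \ge 3+2\rho, \quad \gamma(d_0+3) \ge 4+\rho .
\end{equation}
The values $\sigma_5(1),\dots,\sigma_5(h)$ are
\begin{align*}
& 9,8,7,6,7,8,8,8,8,7,6,6,5,5,4,3,2,1,0,0,0 && (s=6), \\
& 9,8,7,6,8,9,10,10,11,11,10,10,10,9,9,8,7,7,6,5,4,3,2,1,1,0,0,0 && (s=7).
\end{align*}
By monotonicity of $t_K$, a $5$-tuple $K$ in $S$ is therefore a core provided that
\begin{equation} \label{eq:five}
 t_K(D) \le \begin{cases}
 10-|D| & \text{if } |D| \le 4, \\
 4 & \text{if } |D|=12, \\
 1 & \text{if } |D|=d_0, \\
 0 & \text{if } |D|=d_0+3. \end{cases}
\end{equation}

We have two ways to find such a tuple, corresponding to two families of functions. Let $U$ be the set
of non-negative unit vectors in $\mathbb{R}^h$, and let
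$C=\{c \in [1/4,1]^h : c([h]) \le h/4+1\}$. For $u \in U$ and $c \in C$ define
\[ m_u(e)=\begin{cases} u(M(e)) & \text{if } |M(e)|<d_0, \\ 5 & \text{otherwise,} \end{cases}
\qquad
m'_c(e)=\begin{cases} c(M(e)) & \text{if } |M(e)|<12, \\
 3 & \text{if } 12 \le |M(e)|<d_0+3, \\ 4 & \text{otherwise.} \end{cases} \]

We claim that $\E_x m_u(e)<1$ for all $u \in U$, or $\E_x m'_c(e)<1$ for all $c \in C$. Suppose that
$u$ and $c$ violate these two statements, and put
\[ c^*_i=\rho\max\{3/20,u_i\}+(1-\rho)c_i . \]
Since $\max\{3/20,u_i\} \le 3/20+5u_i^2/3$, the first two relations in \eqref{eq:par} give
$c^* \in [\gamma,1]^h$ and $c^*([h]) \le s$. Moreover
$c^*(M(e)) \ge \rho\, m_u(e)+(1-\rho)m'_c(e)$ for every pair $e$. For $|M(e)|<d_0$ this holds because
$m'_c(e) \le c(M(e))$, and otherwise it follows from the last two relations in \eqref{eq:par}. So
$\E_x c^*(M(e)) \ge 1$, contrary to \eqref{eq:norm}. This proves the claim.

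If the first alternative holds, then Lemma \ref{lem:count} applies to $x$ with $j=5$, where $e$ is
heavy when $|M(e)| \ge d_0$. The tuple that it provides satisfies \eqref{eq:five}.

If the second alternative holds, apply Lemma \ref{lem:delete} to $x$ and $\{m'_c : c \in C\}$,
obtaining a weighting $y$. This time call $e$ heavy when $|M(e)| \ge 12$, and define $\phi$ as in
Lemma \ref{lem:count}. For any $u \in U$ the vector with coordinates $\max\{1/4,u_i\}$ lies in $C$,
as $\max\{1/4,u_i\} \le 1/4+u_i^2$. Hence
\[ 3\,\Prob_y(e \text{ is heavy})+\|\E_y\phi(e)\| \le \max_{c \in C} \E_y m'_c(e)<1. \]
Lemma \ref{lem:count} with $j=4$ gives a tuple $Q=(v_1,\dots,v_4)$ in $\supp y$ with no heavy pair
and $t_Q(D) \le 6-\min\{|D|,3\}$ for all $D$. By the degree condition in Lemma \ref{lem:delete},
there are $c^1,\dots,c^4 \in C$ and $v_5 \in \supp y$ with $\sum_{i=1}^4 m'_{c^i}(v_iv_5)<4$. So
among the four new pairs, at most three have $|M(e)| \ge 4$, at most one has $|M(e)| \ge 12$, and
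none has $|M(e)| \ge d_0+3$. Thus $(v_1,\dots,v_5)$ satisfies \eqref{eq:five}. \qed

\subsection{Proof of Theorem \ref{thm:main} for $s \ge 8$}

Let $\gamma=2/11$ if $s=8$ and $\gamma=3/(2s)$ if $s \ge 9$. Then \eqref{eq:gamma} holds; for
$s \ge 9$ its left side is $(11s+9)/12$. Let $j \ge 5$ be the least integer such that $P=\binom{j}{2}$
and $b=\lfloor P/2 \rfloor$ satisfy
\[ b+1 \ge 1/\gamma . \]
Thus $j=5$ for $s \le 9$, $j=6$ for $10 \le s \le 12$, and $j=7$ for $13 \le s \le 16$. If $j \ge 8$
then minimality gives $s>3(j-1)(j-2)/8+3/4 \ge 3j-8$. So in all cases
\begin{equation} \label{eq:j}
 j \le (s+8)/3 \quad \text{and} \quad (j-1)(j-2)<8s/3 .
\end{equation}

Call $e$ heavy if $\gamma|M(e)| \ge 2j-5$. Apply Lemma \ref{lem:budget} with $(A_d,f_d)=(2j-5,0)$
when $\gamma d \ge 2j-5$ and $(A_d,f_d)=(0,1)$ otherwise. It shows that Lemma \ref{lem:count} applies
to $x$. Let $K$ be the resulting $j$-tuple. To see that $K$ is a core, fix a non-empty set $D$ and
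write $d=|D|$ and $z=\gamma d$. By integrality it suffices to prove
\begin{equation} \label{eq:goal}
 t_K(D)+T_j(d)+d < h+1 .
\end{equation}
Note that $\sum_{\ell=j}^s \ell=h-P$. If $d \le b$, then $t_K(D) \le P-d$ and $T_j(d) \le h-P$, which
gives \eqref{eq:goal}. So we can assume $d \ge b+1$, and hence $z \ge 1$.

Suppose first that $z \le s/2$. We have $t_K(D) \le P-b$ and $T_j(d)<(h-P)/z$, so it is enough to
show that
\[ F(z) := z/\gamma-(h-P)(1-1/z) \le b+1 . \]
As $F$ is convex and $F(1)=1/\gamma \le b+1$, we need only consider $z=s/2$. For $s=8$ we have
$F(4)=5/2$. For $s \ge 9$ we have
\[ F(s/2) = P(1-2/s)+1-\frac{s(s-3)}{6} \le b+1, \]
since by \eqref{eq:j},
\[ P-b \le \frac{P+1}{2} \le \frac{s^2+13s+58}{36} \le \frac{s(s-3)}{6}. \]

Now suppose that $z>s/2$. Each term of $T_j(d)$ is then at most $1$, and the terms with
$\ell \le w(d)$ vanish. So $T_j(d) \le s-\lfloor w(d) \rfloor$. If $z \ge 2j-5$ then $t_K(D)=0$, as
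$K$ has no heavy pair, and \eqref{eq:goal} follows from $w(d) \ge s-h+d$.

This leaves $s/2<z<2j-5$. Here $d>s^2/3$. By \eqref{eq:j} we have $j(j-3)<8s/3$ and $j-2 \le s/2$,
so $d>j(j-2)(j-3)/4$. Lemma \ref{lem:count}(ii) gives $t_K(D) \le j-1$. Since $T_j(d)<s-z+1$, we
obtain
\[ t_K(D)+T_j(d)+d < j+s+(2j-5)(1/\gamma-1). \]
The right side is $35.5<37$ for $s=8$, and $39<46$ for $s=9$. For $s \ge 10$ it is at most
$(4s^2+8s+21)/9$ by \eqref{eq:j}, and this is at most $h+1$ because $s^2-7s-24 \ge 0$. So
\eqref{eq:goal} holds, and the proof of Theorem \ref{thm:main} is complete. \qed

\section{Applications}

We now deduce the two corollaries. In both proofs $s=r-1$.

\begin{proof}[Proof of Corollary \ref{cor:edges}]
The uniform weighting has $\tau_{G_i}(x)=2e(G_i)/n^2>1-1/s$ for all $i$, so Theorem \ref{thm:main}
gives a rainbow $K_r$. On the other hand, there is no rainbow $K_r$ when all the $G_i$ are the same
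copy of $T_{s,n}$. This determines $\delta_r$. Finally, if $k$ is the remainder of $n$ modulo $s$,
then
\[ e(T_{s,n}) = \Big(1-\frac1s\Big)\frac{n^2}{2}-\frac{k(s-k)}{2s}. \]
The subtracted term is at most $s/8$, so it is less than $1$ when $s \le 7$, and it vanishes when
$k=0$. In these cases $e(G_i)>e(T_{s,n})$ implies $e(G_i)>(1-1/s)n^2/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spectral}]
Let $x \ge 0$ with $\|x\|_\alpha=1$. Theorem \ref{thm:main} applied to $x/\|x\|_1$ shows that
$\tau_{G_i}(x) \le (1-1/s)\|x\|_1^2$ for some $i$. By H\"older's inequality
$\|x\|_1 \le n^{1-1/\alpha}$, which gives the bound. If $s$ divides $n$, equality is attained by a
constant vector when all the $G_i$ equal $T_{s,n}$.
\end{proof}

\section{Concluding remarks}

Together with \cite{ADGMS}, Corollary \ref{cor:edges} determines $\delta_r$ for every $r \ge 3$, and
shows that the triangle is the only clique for which it exceeds the Tur\'an value. The proof
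indicates a reason. We control each individual colour through the independence of two disjoint random
pairs, and a triangle has no two disjoint edges.

The averaging in Theorem \ref{thm:main} cannot be extended to more than $s$ colours. If one graph is
empty and the others are complete then there is no rainbow $K_{s+1}$, yet for $n>s^2$ any $s+1$ of
the graphs have more than $(1-1/s)n^2/2$ edges on average.

We have not obtained the exact maximum of $\min_i e(G_i)$ when $r \ge 9$ and $r-1$ does not divide
$n$. Our bound can exceed $e(T_{r-1,n})$ by up to $(r-1)/8$ edges. We expect that $e(T_{r-1,n})$ is
the correct value for large $n$, and that a stability version of Theorem \ref{thm:main} would show
this.

Finally, one can ask for a clique in which the colour of each edge is prescribed in advance. For two
colours this is the subject of a conjecture of Diwan and Mubayi \cite{DM}. Our argument does not
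address it, because we assign the colours only after all the vertices have been chosen.

\end{document}
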